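\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathfrak{X}}
\def\E{\mathcal{E}}
\def\Op{\mathrm{Op}}
\def\Opd{\mathrm{OP}}
\def\Sc{S_{sc}}
\def\eps{\epsilon}

\numberwithin{equation}{section}

\begin{document}
\title[Pseudo-differential operators on trees]{A short proof of the continuity of pseudo-differential operators on homogeneous trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Le~Masson's theorem that pseudo-differential operators on homogeneous trees are bounded on $L^2$, for the same symbols and with the same estimate. The decay of the kernel comes from one summation by parts along a geodesic, and the continuity from the Schur test. We then deduce the adjoint and product formulas, with one hypothesis fewer on the symbols.
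\end{abstract}

\maketitle

\section{Introduction}
Large regular graphs are a standard model of quantum chaos. In order to study their eigenfunctions, Le~Masson (\cite{LM14}) built a pseudo-differential calculus on homogeneous trees, modelled on Zelditch's calculus for hyperbolic surfaces (\cite{Zel86}). It was used in the first proof of quantum ergodicity on graphs (\cite{ALM15}), and more recently to define Wigner distributions (\cite{AP26}). Its basic theorem says that the operators are bounded on $L^2$. Other boundedness results have since been obtained, on $L^p$ for holomorphic symbols independent of the boundary variable (\cite{RR23}), and on $L^2$ for symbols which decay in the space variable (\cite{Mon21}). They do not contain this theorem, of which we know no proof other than the original one.

The purpose of this note is to give a simpler proof. The argument of \cite{LM14} has two steps. The first is a pointwise bound on the kernel, adapted from Cowling and Setti (\cite{CS99}). The symbol is cut into three pieces which are estimated separately, one of them through the expansion of the spherical functions in terms of the $\mathbf{c}$-function. We replace this by a single identity, formula \eqref{e:parts}, which needs no decomposition of the symbol and no spherical analysis. The second step passes from the kernel to the operator by a composition lemma, Hilbert--Schmidt bounds for the powers of $A^*A$, the spectral radius formula and a truncation. We replace it by the Cauchy--Schwarz inequality with a weight. This second shortcut is classical (see remark \ref{r:schur}), and our contribution lies mainly in the first.

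The paper is organized in the following way. Sections \ref{s:harmonic} and \ref{s:operators} contain the definitions, in particular those of the symbol classes $S$ and $\Sc$, and of the operators $\Op(a)$ and $\Opd(c)$ on the tree $\T$. We estimate the kernel in section \ref{s:decay}, and in section \ref{s:continuity} we obtain the main theorem (\cite[Theorems 1.1 and 5.1]{LM14}).

\begin{thm}\label{t:main}
For every double symbol $c = c(x,y,\omega,s) \in S$, the operator $\Opd(c)$ has a bounded extension to $L^2(\T)$, and
\[ \|\Opd(c)\|_{L^2 \to L^2} \leq C \Big( \|c\|_{\Omega,4} + \sum_{k=0}^4 \|\partial_s^k c\|_\infty \Big), \]
where $C$ depends only on the degree of the tree. In particular this holds for $\Op(a)$ when $a = a(x,\omega,s) \in S$.
\end{thm}

The proof uses nothing beyond the definitions. In section \ref{s:adjoint} we add the Plancherel formula and recover the symbolic calculus (\cite[Theorems 6.1--6.3]{LM14}).

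\begin{thm}\label{t:calculus}
Let $a = a(x,\omega,s) \in S$ and $b = b_\eps \in \Sc$. For every $\delta \in (0,1)$, the operators
\[ \Op(b)^* - \Op(\overline{b}) \quad \text{and} \quad \Op(a)\Op(b) - \Op(ab) \]
are negligible and have norm $O(\eps^{1-\delta})$ on $L^2(\T)$.
\end{thm}

The mixed regularity condition in the definition of $\Sc$ turns out to play no role in this statement. We need it only to improve the remainder in the product formula to $O(\eps)$ (theorem \ref{t:optimal}).

\section{Harmonic analysis on the tree}\label{s:harmonic}
Our notation is that of \cite{LM14}. General references are \cite{FTN91,CMS98}.

\subsection{The boundary}
Let $q \geq 2$, and let $\T$ be the tree in which all vertices have $q+1$ neighbours, with its distance $d$ and an origin $o$. Its boundary $\Omega$ is the set of half geodesics, two of them being identified when they eventually merge. We write $[x,y]$ for the geodesic from $x$ to $y$, and $[x,\omega)$ for the half geodesic from $x$ to $\omega \in \Omega$. The set
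\[ \Omega(x,y) = \{ \omega \in \Omega : y \in [x,\omega) \} \]
is called a \emph{cylinder} of depth $d(x,y)$ at $x$. The probability measure $\nu_x$ on $\Omega$ gives mass $\frac{q}{q+1} q^{-n}$ to each cylinder of depth $n \geq 1$ at $x$. The operator $\E_n^x$ replaces a function on $\Omega$ by its $\nu_x$-average on each cylinder of depth $n$ at $x$.

\subsection{Height functions}
For $\omega \in \Omega$, the \emph{height} $h_\omega : \T \to \Z$ vanishes at $o$ and increases by $1$ at each step towards $\omega$. Every vertex thus has one neighbour above it and $q$ below it. If $[x,y] = (x_0, \ldots, x_n)$ has exactly $j$ edges in common with $[x,\omega)$, it makes $j$ steps up and then $n-j$ steps down, so that
\begin{equation}\label{e:height}
h_\omega(y) - h_\omega(x) = 2j - n.
\end{equation}
For fixed $x$ and $y$, let $E_j$ be the set of such $\omega$. In other words $E_j = \Omega(x,x_j) \setminus \Omega(x,x_{j+1})$ for $j < n$, and $E_n = \Omega(x,y)$. These sets form a partition of $\Omega$, and
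\begin{equation}\label{e:mass}
q^j \nu_x(E_j) \leq 1 \quad (0 \leq j \leq n), \qquad q^j \nu_x(E_j) = \frac{q-1}{q+1} \quad (0 < j < n).
\end{equation}

\subsection{The Plancherel measure}
Let $\tau = \pi / \log q$. The Plancherel measure is the probability measure\footnote{This is twice the restriction to $[0,\tau]$ of the measure written in \cite{LM14}. The factor $2$ is irrelevant for theorem \ref{t:main}. It gives $\Op(1) = \mathrm{Id}$, as the product formula requires.} on $[0,\tau]$ given by
\[ d\mu(s) = \frac{2(q+1)\log q}{\pi} \, \frac{\sin^2(s \log q)}{q + q^{-1} - 2\cos(2s\log q)} \, ds. \]
As the denominator never vanishes, we can write
\begin{equation}\label{e:mu}
d\mu(s) = (q^{is} - q^{-is}) \, w(s) \, ds, \qquad w \in C^\infty([0,\tau]).
\end{equation}

\section{Symbols and operators}\label{s:operators}

\begin{defn}
For a bounded measurable function $c : \T \times \T \times \Omega \times [0,\tau] \to \C$, let
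\[ K_c(x,y) = \int_0^\tau \int_\Omega q^{(\frac12 + is)(h_\omega(y) - h_\omega(x))} c(x,y,\omega,s) \, d\nu_x(\omega) \, d\mu(s), \]
and $\Opd(c)u(x) = \sum_y K_c(x,y) u(y)$ for finitely supported $u$. When $c = a(x,\omega,s)$ is independent of $y$, this operator is denoted by $\Op(a)$.
\end{defn}

\begin{defn}
We call $c$ a \emph{double symbol} if all the derivatives $\partial_s^k c$, $k \geq 0$, are continuous and vanish at $s = 0$ and $s = \tau$. For $N \in \N$ we set
\begin{align*}
\|c\|_{\Omega,N} &= \sup_{x,y \in \T} \, \sup_{n \in \N} \, (1+n)^N \|(c - \E_n^x c)(x,y,\cdot,\cdot)\|_\infty, \\
\|c\|_{(N)} &= \|c\|_{\Omega,N} + \sum_{k=0}^N \|\partial_s^k c\|_\infty.
\end{align*}
The class $S$ consists of the double symbols for which all these quantities are finite.
\end{defn}

Kernels will be compared with the weights
\[ \rho_N(x,y) = \frac{q^{-d(x,y)/2}}{(1 + d(x,y))^N}, \qquad N \in \R. \]
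The last definition is needed only in section \ref{s:adjoint}. We abbreviate $b(x,\cdot,\cdot)$ to $b(x)$.

\begin{defn}\label{d:sc}
A family of symbols $b = b_\eps(x,\omega,s)$, $0 < \eps \leq 1$, belongs to the \emph{semi-classical} class $\Sc$ if each $\|b\|_{(N)}$ is bounded independently of $\eps$, and if there are constants $A_k$ and functions $C_l$ such that for all $x,y \in \T$ and $k,l,n \in \N$,
\begin{align}
\|\partial_s^k (b(x) - b(y))\|_\infty &\leq A_k \, \eps \, d(x,y), \label{e:lipschitz} \\
\|(\mathrm{Id} - \E_n^x)(b(x) - b(y))\|_\infty &\leq \eps \, C_l(d(x,y)) \, (1+n)^{-l}. \label{e:mixed}
\end{align}
A family of operators with kernels $R_\eps$ is \emph{negligible} if for every $N$, $\sup |R_\eps| / \rho_N$ tends to $0$ with $\eps$.
\end{defn}

\begin{rem}
The boundedness of the derivatives $\partial_s^k c$ and the uniformity in $\eps$ are left implicit in the definitions of \cite{LM14}, and are used in the proofs there. For theorem \ref{t:main} we will only need $\|c\|_{(4)}$ to be finite.
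\end{rem}

\section{Decay of the kernel}\label{s:decay}

\begin{prop}\label{p:decay}
For every $N \in \N$ there is a constant $C$, depending only on $N$ and $q$, such that every bounded double symbol $c$ satisfies
\[ |K_c(x,y)| \leq C \|c\|_{(N)} \, \rho_{N-1}(x,y). \]
\end{prop}

\begin{proof}
Fix $x$ and $y$, and let $n = d(x,y)$. We put
\[ f_j(s) = q^j \int_{E_j} c(x,y,\omega,s) \, d\nu_x(\omega) \quad (0 \leq j \leq n), \qquad f_{-1} = f_{n+1} = 0. \]
By \eqref{e:mass} we have $|\partial_s^k f_j| \leq \|\partial_s^k c(x,y,\cdot,\cdot)\|_\infty$, and by \eqref{e:height},
\[ q^{n/2} K_c(x,y) = \sum_{j=0}^n \int_0^\tau q^{is(2j-n)} f_j(s) \, d\mu(s). \]
This already gives
\begin{equation}\label{e:trivial}
|K_c(x,y)| \leq \|c(x,y,\cdot,\cdot)\|_\infty \, \rho_{-1}(x,y),
\end{equation}
so we may assume $n \geq 2$. We insert \eqref{e:mu} and sum by parts in $j$:
\begin{equation}\label{e:parts}
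q^{n/2} K_c(x,y) = \sum_{j=-1}^{n} \int_0^\tau q^{is(2j+1-n)} \big( f_j(s) - f_{j+1}(s) \big) w(s) \, ds.
\end{equation}
It is enough to bound each of these $n+2$ integrals by $C \|c\|_{(N)} (1+n)^{-N}$.

If $|2j+1-n| \geq (1+n)/3$, the bound follows from $N$ integrations by parts in $s$. There are no boundary terms, since $f_j$ and $f_{j+1}$ vanish at $0$ and $\tau$ with all their derivatives.

If $|2j+1-n| < (1+n)/3$, then $0 < j < n-1$ and $1+j > (1+n)/3$. By \eqref{e:mass}, $f_j - f_{j+1}$ is $\frac{q-1}{q+1}$ times the difference between the averages of $c$ on $E_j$ and on $E_{j+1}$. Both sets lie in the cylinder $\Omega(x,x_j)$, on which $\E_j^x c$ does not depend on $\omega$. Hence
\[ |f_j - f_{j+1}| \leq 2 \|(c - \E_j^x c)(x,y,\cdot,\cdot)\|_\infty \leq 2 \cdot 3^N \|c\|_{\Omega,N} (1+n)^{-N}. \qedhere \]
\end{proof}

\begin{rem}
The partition $(E_j)$, the integration by parts in $s$, and the use of the regularity in $\omega$ at a depth proportional to $n$ come from \cite{CS99} and \cite[Proposition 4.1]{LM14}. What we add is \eqref{e:parts}, in which every term either oscillates fast or is small. A decay of order $N-1$ costs $\|c\|_{\Omega,N}$ in the proof of that proposition too, although its statement displays $\|c\|_{\Omega,N-1}$.
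\end{rem}

\section{Continuity on $L^2$}\label{s:continuity}

Theorem \ref{t:main} follows from proposition \ref{p:decay} with $N = 4$ and from the next proposition.

\begin{prop}\label{p:schur}
If the kernel of an operator $A$ is bounded in modulus by $M\rho_3$, then $\|Au\|_2 \leq 2M\|u\|_2$ for every finitely supported $u$.
\end{prop}

\begin{proof}
Take any $\omega \in \Omega$ and let $p(x) = q^{h_\omega(x)/2}$. From $x$, at most $q^{n-j}$ vertices $y$ are reached by $j$ steps up followed by $n-j$ steps down, and for these $p(y) = q^{j-n/2} p(x)$. Therefore
\begin{equation}\label{e:schur}
\sum_{y} \rho_3(x,y) p(y) \leq \sum_{n \geq 0} \frac{q^{-n/2}}{(1+n)^3} \sum_{j=0}^n q^{n-j} q^{j-n/2} p(x) = \sum_{n \geq 0} \frac{p(x)}{(1+n)^2} \leq 2p(x).
\end{equation}
The Cauchy--Schwarz inequality then gives
\[ |Au(x)|^2 \leq 2M^2 p(x) \sum_y \rho_3(x,y) \frac{|u(y)|^2}{p(y)}. \]
Summing over $x$ and using \eqref{e:schur} once more, we get $\|Au\|_2^2 \leq 4M^2 \|u\|_2^2$.
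\end{proof}

\begin{rem}\label{r:schur}
This is the usual Schur test, and the proposition is a known consequence of Herz's majorization principle (\cite{Her70}) or, on free groups, of Haagerup's inequality (\cite{Haa79}). The same test, with a spherical function as weight, is used for radial kernels on affine buildings in \cite[Section 3.1]{Paw26}, where it is traced to \cite{Par06}.
\end{rem}

\section{Adjoint and product formulas}\label{s:adjoint}

In this section $a = a(x,\omega,s) \in S$ and $b = b_\eps \in \Sc$. The constants $C$ may depend on $q$, on the symbols and on the exponents, but not on $\eps$ or on the vertices. By proposition \ref{p:schur}, theorem \ref{t:calculus} is contained in the following statement.

\begin{thm}\label{t:remainder}
Let $R$ be the kernel of $\Op(b)^* - \Op(\overline b)$ or of $\Op(a)\Op(b) - \Op(ab)$. For all $N \in \N$ and $\delta \in (0,1)$ we have $|R| \leq C \eps^{1-\delta} \rho_N$. This remains true if condition \eqref{e:mixed} is dropped.
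\end{thm}

We need two lemmas. The first takes the place of \cite[Lemma 5.2]{LM14}.

\begin{lem}\label{l:composition}
For every $N \in \R$, $\sum_y \rho_{|N|+3}(x,y) \rho_N(y,z) \leq 2\rho_N(x,z)$.
\end{lem}

\begin{proof}
The triangle inequality gives
\[ (1+d(y,z))^{-N} \leq (1+d(x,y))^{|N|} (1+d(x,z))^{-N}, \]
which reduces the lemma to $N = 0$. We apply \eqref{e:schur} with $\omega \in \Omega(x,z)$. By \eqref{e:height}, $\rho_0(y,z) \leq p(y)/p(z)$ for all $y$, with equality when $y = x$. The sum is thus at most $2p(x)/p(z) = 2\rho_0(x,z)$.
\end{proof}

The second lemma is the standard fact that the Fourier--Helgason transform is unitary. Let $e_x(\omega,s) = q^{(\frac12+is)h_\omega(x)}$. The Plancherel formula (\cite[Chapter II]{FTN91}, \cite{CMS98}) states that the family $(e_x)_{x \in \T}$ is orthonormal in $L^2(\Omega \times [0,\tau], \nu_o \otimes \mu)$. It is usually written on $[-\tau,\tau]$, which is equivalent because the spherical function $\int e_y \overline{e_x} \, d\nu_o$ is even in $s$.

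\begin{lem}\label{l:basis}
The family $(e_x)$ is an orthonormal basis.
\end{lem}

\begin{proof}
Let $V$ be its closed span. The sum of $e_y$ over the neighbours $y$ of $x$ is $2\sqrt{q}\cos(s\log q) e_x$. By the Weierstrass theorem, $V$ is therefore stable under multiplication by continuous functions of $s \in [0,\tau]$. If $y \neq o$ and $x$ is the neighbour of $y$ on $[o,y]$, then
\[ e_y - q^{-\frac12-is} e_x = (1 - q^{-1-2is}) \, q^{(\frac12+is)d(o,y)} \, \mathbf{1}_{\Omega(o,y)}. \]
The coefficient does not vanish, so $V$ contains all the functions $g(s)\mathbf{1}_{\Omega(o,y)}(\omega)$ with $g$ continuous. These span a dense subspace.
\end{proof}

Since $d\nu_x = q^{h_\omega(x)} d\nu_o$, a bounded function $f$ of $(\omega,s)$ alone has kernel $K_f(x,y) = \langle f e_y, e_x \rangle$. This is the matrix of the multiplication by $f$ in the basis of lemma \ref{l:basis}. For two such functions we thus have
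\begin{equation}\label{e:multiplier}
\overline{K_f(y,x)} = K_{\overline f}(x,y), \qquad K_{fg}(x,z) = \sum_y K_f(x,y) K_g(y,z).
\end{equation}

\begin{proof}[Proof of theorem \ref{t:remainder}]
It suffices to prove that
\begin{equation}\label{e:two}
|R| \leq C \eps \rho_{-2} \qquad \text{and} \qquad |R| \leq C \rho_M \quad \text{for every } M \in \N.
\end{equation}
Indeed, we then have $|R| = |R|^{1-\delta}|R|^\delta \leq C \eps^{1-\delta} \rho_{\delta M - 2}$, and we choose $M$ large.

For the adjoint, \eqref{e:multiplier} gives
\[ R(x,y) = \overline{K_b(y,x)} - K_{\overline b}(x,y) = K_{\overline b(y) - \overline b(x)}(x,y). \]
The first bound in \eqref{e:two} follows from the last expression, by \eqref{e:trivial} and \eqref{e:lipschitz}. The second follows from the middle one, by proposition \ref{p:decay}.

For the product, \eqref{e:multiplier} with $f = a(x)$ and $g = b(x)$ gives
\begin{equation}\label{e:product}
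\begin{split}
R(x,z) &= \sum_y K_a(x,y) K_b(y,z) - K_{ab}(x,z) \\
&= \sum_y K_a(x,y) K_{b(y) - b(x)}(y,z).
\end{split}
\end{equation}
Here $|K_a| \leq C\rho_5$ by proposition \ref{p:decay}, and $|K_{b(y)-b(x)}(y,z)| \leq C \eps \, d(x,y) \rho_{-1}(y,z)$ by \eqref{e:trivial} and \eqref{e:lipschitz}. Lemma \ref{l:composition} yields $|R| \leq C\eps\rho_{-1}$, hence the first bound. The second follows from proposition \ref{p:decay} and lemma \ref{l:composition} applied to the first line of \eqref{e:product}, provided that $\|ab\|_{(M+1)}$ is bounded independently of $\eps$. For the derivatives in $s$ this is the Leibniz rule. For the regularity in $\omega$, note that $\mathrm{Id} - \E_n^x$ has norm at most $2$ on $L^\infty$ and annihilates $(\E_n^x a)(\E_n^x b)$. At each vertex $x$ we therefore have
\[ \|ab - \E_n^x(ab)\|_\infty \leq 2\|a - \E_n^x a\|_\infty \|b\|_\infty + 2\|a\|_\infty \|b - \E_n^x b\|_\infty. \qedhere \]
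\end{proof}

Formula \eqref{e:product} is the kernel form of the expression for the remainder used in \cite[Theorem 6.3]{LM14}, and it gives that theorem as well.

\begin{thm}\label{t:optimal}
If the function $C_4$ in \eqref{e:mixed} grows at most polynomially, then
\[ \|\Op(a)\Op(b) - \Op(ab)\|_{L^2 \to L^2} \leq C\eps. \]
\end{thm}

\begin{proof}
Choose $r \geq 1$ such that $C_4(t) \leq C(1+t)^r$, and fix $x,y,z$. Let $c$ be the double symbol equal to $b(y) - b(x)$ at the pair $(y,z)$ and to $0$ at all other pairs. Conditions \eqref{e:lipschitz} and \eqref{e:mixed}, with $x$ and $y$ exchanged, give $\|c\|_{(4)} \leq C\eps(1+d(x,y))^r$. By proposition \ref{p:decay},
\[ |K_{b(y)-b(x)}(y,z)| \leq C\eps(1+d(x,y))^r \rho_3(y,z), \qquad |K_a(x,y)| \leq C\rho_{r+6}(x,y). \]
Formula \eqref{e:product} and lemma \ref{l:composition} then give $|R| \leq C\eps\rho_3$, and we conclude by proposition \ref{p:schur}.
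\end{proof}

\end{document}
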